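\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\TP}{\mathrm{TP}_2}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tsep}{t_{\mathrm{sep}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cutoff beyond birth and death]{Cutoff for random walks beyond birth and death:\\ Totally positive chains and multiple Hahn polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

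\begin{abstract}
Recurrence matrices of multiple orthogonal polynomials give Markov chains that jump by more than one step and are not reversible. We determine the mixing behavior of those that are totally nonnegative and, more generally, of every irreducible stochastic matrix whose $2\times2$ minors are nonnegative. From any starting state, the total variation mixing time equals the mean time needed to cross the median of the stationary law, up to an error controlled by the spectral gap with universal constants. Hence cutoff occurs if and only if Peres's product condition holds. The analogous criterion holds in separation. This extends theorems of Ding, Lubetzky and Peres and of Diaconis and Saloff-Coste from birth and death chains to chains of any bandwidth, with no reversibility. For the multiple Hahn chain with two weights we compute the separation exactly and prove cutoff at time $N\log N$. We also show that the Hahn polynomials of type I are generating functions in these mixing laws.
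\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Orthogonal polynomials describe birth and death chains, and one purpose of multiple orthogonality is to do the same for walks with longer jumps. Branquinho, Díaz, Foulquié-Moreno and Mañas \cite{Hahn} found the Hahn multiple orthogonal polynomials of type I, and closed their paper by proposing the study of the non simple random walks given by such recurrence matrices. Explicit formulas are now available for any number of weights \cite{BDFMW}. There are also Karlin--McGregor representations and stochastic factorizations, see \cite{Finite,Bidiagonal,Favard,Stochastic,Manas}. As far as we know, however, it has not been decided how long these chains take to reach equilibrium as the number of states grows, or whether they reach it abruptly.

For birth and death chains both questions have complete answers. An abrupt approach to equilibrium is called cutoff. Peres proposed that in natural families it occurs exactly when the product of the mixing time and the spectral gap tends to infinity. Examples of Aldous and Pak show that this fails in general, cf. \cite[Chapter 18]{LP}. For birth and death chains it was proved in separation by Diaconis and Saloff-Coste \cite{DSC}, and in total variation by Ding, Lubetzky and Peres \cite{DLP}. Those proofs use reversibility, and the fact that passage times are sums of independent geometric or exponential variables.

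We prove Peres's criterion for all chains whose transition matrix has nonnegative $2\times2$ minors. This class contains the lazy birth and death chains and all chains with a stochastic bidiagonal factorization, whatever their bandwidth. Its members need not be reversible, banded or have real spectrum. The main results are Theorems \ref{th:main}, \ref{th:cutoff} and \ref{th:sep}, and their proofs use no orthogonality. Multiple orthogonality enters in Section \ref{sec:Hahn}, where it gives the mixing time of the Hahn chain explicitly.

The closest earlier extension is due to Basu, Hermon and Peres \cite{BHP}. They characterize cutoff for reversible chains by hitting times, and prove the criterion for trees and for certain reversible chains with bounded jumps. For cutoff times of birth and death chains see \cite{CS}, for skip-free chains see \cite{Fill,MZZ,CP}, and for a criterion under curvature assumptions see \cite{Salez}. We take from \cite{DLP,BHP} the plan of comparing mixing with a hitting time. Likelihood ratio comparisons of killed chains go back to \cite{Karlin,BC}, monotone eigenfunctions to \cite{KK}, and the integration of overshoots to Lorden \cite{Lorden}. The new ingredients are Lemmas \ref{lem:segment} and \ref{lem:killed}, which replace reversibility, and Lemma \ref{lem:variance}, which replaces the spectral description of passage times.

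\subsection{Mixing times and cutoff}
Let $P$ be an irreducible stochastic matrix on $\{0,\dots,N\}$, $N\geq1$. We write $(X_t)_{t\in\N_0}$ for the chain, $\pi$ for its stationary law and $P^*(x,y)=\pi(y)P(y,x)/\pi(x)$ for its time reversal. A star marks the quantities of $P^*$. Intervals $[a,b]$ are sets of integers. Let $\lambda$ be the largest modulus of the eigenvalues other than the simple eigenvalue $1$, and set $\trel=1/(1-\lambda)$. The total variation and separation distances from the state $x$ are
\begin{align*}
d_x(t)&=\|P^t(x,\cdot)-\pi\|=\max_A|P^t(x,A)-\pi(A)|,&
\sep_x(t)&=\max_y\Big(1-\frac{P^t(x,y)}{\pi(y)}\Big).
\end{align*}
Both are nonincreasing in $t$, and $d_x\leq\sep_x$. We put
\begin{align*}
t_x(\eps)&=\min\{t:d_x(t)\leq\eps\},&\tmix(\eps)&=\max_xt_x(\eps),&\tsep(\eps)&=\min\{t:\sep_0(t)\leq\eps\},
\end{align*}
and $\tmix=\tmix(1/4)$, $\tsep=\tsep(1/4)$. A sequence of chains has \emph{cutoff} in total variation if $\tmix(\eps)/\tmix(1-\eps)\to1$ for every $\eps\in(0,1/2)$. Cutoff from given starting states, and cutoff in separation, are defined in the same way with $t_x$ and $\tsep$.

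\subsection{Total positivity and the likelihood ratio order}
A nonnegative matrix is $\TP$ if its $2\times2$ minors are nonnegative. It is \emph{totally nonnegative} if all its minors are. Both properties are preserved by products, transposition, positive diagonal scalings and the reflection $x\mapsto N-x$ of both indices. In particular they pass from $P$ to $P^*$.

For nonnegative row vectors we write $\alpha\preceq\beta$ if $\alpha(x)\beta(y)\geq\alpha(y)\beta(x)$ whenever $x<y$. We will use two standard facts.
\begin{enumerate}
\item[(L1)] If $\alpha\preceq\beta$ and $K$ is a $\TP$ matrix, possibly rectangular, then $\alpha K\preceq\beta K$. This is the Cauchy--Binet formula.
\item[(L2)] If $\alpha\preceq\beta$ are probability vectors, then $\alpha-\beta$ changes sign at most once, from $+$ to $-$. Hence $\alpha(f)\geq\beta(f)$ for nonincreasing $f$, and $\|\alpha-\beta\|=\max_l(\alpha[0,l]-\beta[0,l])$.
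\end{enumerate}
Thus a stochastic $\TP$ matrix maps nonincreasing functions to nonincreasing functions. We will also use Chebyshev's association inequality: two nonincreasing functions have nonnegative covariance under any probability law.

\subsection{Multiple orthogonal polynomials and their chains}
The monic type II polynomials $B_n$ on the step line of a perfect system of $p$ weights satisfy
\[
xB_n=B_{n+1}+\sum_{k=n-p}^nT_{nk}B_k .
\]
Put $T_{n,n+1}=1$, and let $T^{[M]}$ be the block of $T$ with indices $0,\dots,M$. Its characteristic polynomial is $B_{M+1}$. If this block is nonnegative and irreducible, and $\xi$ is its Perron eigenvalue, then
\begin{equation}\label{eq:Doob}
P(n,k)=\frac{T_{nk}B_k(\xi)}{\xi B_n(\xi)},\qquad n,k\in[0,M],
\end{equation}
is stochastic, cf. \cite{Finite}. If $T^{[M]}$ is a product of nonnegative bidiagonal matrices, then $P$ is totally nonnegative. The same holds for the banded matrices of mixed type in \cite{Favard,Stochastic}.

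\section{Cutoff in total variation}

From now on $P$ is irreducible, stochastic and $\TP$. Fix a median $m$ of $\pi$, so that $\pi[0,m]\geq\frac12$ and $\pi[m,N]\geq\frac12$. Let $\tau$ be the time needed to reach or cross it:
\[
\tau=\begin{cases}\min\{t:X_t\geq m\},&X_0\leq m,\\ \min\{t:X_t\leq m\},&X_0\geq m,\end{cases}
\qquad h(x)=\E_x\tau .
\]

\begin{teo}[Mixing is crossing the median]\label{th:main}
We have $\lambda<1$ and, for every state $x$ and all $t,s\in\N_0$,
\begin{align}
\Prob_x(\tau>t+s)&\leq d_x(t)+e^{-s/(2\trel)},\label{eq:lower}\\
d_x(t+s)&\leq\Prob_x(\tau>t)+6e^{-s/\trel},\label{eq:upper}\\
\Var_x\tau&\leq8\,\trel\,h(x).\label{eq:var}
\end{align}
Consequently, for $0<\eps\leq\frac12$,
\begin{equation}\label{eq:window}
h(x)-W\leq t_x(1-\eps)\leq t_x(\eps)\leq h(x)+W,\qquad
W=4\sqrt{\frac{\trel h(x)}{\eps}}+2\trel\log\frac{12}{\eps}+2 .
\end{equation}
\end{teo}

\begin{teo}[Peres's criterion]\label{th:cutoff}
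Consider any sequence of irreducible stochastic $\TP$ matrices.
\begin{enumerate}
\item If $\tmix\to\infty$, there is cutoff in total variation if and only if $\tmix/\trel\to\infty$. In that case, for each $\eps\in(0,1)$,
\[
\tmix(\eps)=\max\{h(0),h(N)\}+O\big(\sqrt{\trel\tmix}\big).
\]
\item If starting states $x$ are chosen with $t_x(1/4)/\trel\to\infty$, there is cutoff from these states, at time $h(x)$.
\end{enumerate}
\end{teo}

The proof has two parts. We first show that the eigenvalue $\lambda$ controls the chain near equilibrium, although $P$ is not reversible. We then show that crossing times are concentrated.

\subsection{Relaxation}
Functions modulo constants form an $N$-dimensional space. The nonincreasing functions form a simplicial cone in it, which $P^*$ preserves. By the Perron--Frobenius theorem this cone contains an eigenvector for the spectral radius, which is $\lambda$. Since $1$ is a simple eigenvalue of $P^*$, we get $\lambda<1$. After subtracting the mean we have a nonincreasing, nonconstant function $\varphi$ with
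\begin{equation}\label{eq:phi}
P^*\varphi=\lambda\varphi,\qquad\pi(\varphi)=0 .
\end{equation}
In the same way $P$ has a nonincreasing, nonconstant eigenfunction $r$ with eigenvalue $\lambda$ and $\pi(r)=0$. We write $\pi_A=\pi(\cdot\,|A)$.

\begin{lemma}\label{lem:segment}
If $A$ is an interval containing $0$ or $N$, then $\|\pi_AP^t-\pi\|\leq\lambda^t/\pi(A)$.
\end{lemma}

\begin{proof}
For $j<N$ let $\chi_j$ be the indicator function of $[0,j]$, and put $F_j=\pi[0,j]$ and $o_j=F_j/(1-F_j)$. Under $\pi$,
\[
C(k,l):=\Cov(\chi_k,\chi_l)=(1-F_k)(1-F_l)\min(o_k,o_l)>0 .
\]
Since $\min(o_k,o_l)\,o_j\geq\min(o_k,o_j)\min(o_j,o_l)$, we have $C(k,l)C(j,j)\geq C(k,j)C(j,l)$. Up to a constant, a nonincreasing function is a nonnegative combination of the $\chi_k$. So, for nonincreasing $f$ and $g$,
\begin{equation}\label{eq:pivot}
\Cov(f,g)\,C(j,j)\geq\Cov(f,\chi_j)\Cov(\chi_j,g).
\end{equation}
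Apply this to $f=\varphi$ and $g=P^t\chi_l$, using \eqref{eq:phi}. Then apply it to $f=\varphi$ and $g=\chi_j$, with $l$ in the place of $j$. The results are
\begin{align*}
\lambda^t\Cov(\varphi,\chi_l)\,C(j,j)&\geq\Cov(\varphi,\chi_j)\Cov(\chi_j,P^t\chi_l),\\
\Cov(\varphi,\chi_j)\,C(l,l)&\geq\Cov(\varphi,\chi_l)\,C(j,l).
\end{align*}
All the numbers $\Cov(\varphi,\chi_k)$ are positive. Therefore
\[
0\leq\Cov(\chi_j,P^t\chi_l)\leq\lambda^t\,\frac{C(j,j)C(l,l)}{C(j,l)}=\lambda^tF_{\max(j,l)}\big(1-F_{\min(j,l)}\big)\leq\lambda^t .
\]
For $A=[0,j]$ or $A=[j+1,N]$ this gives $|\pi_AP^t[0,l]-F_l|\leq\lambda^t/\pi(A)$. The laws $\pi_A$ and $\pi$ are comparable for $\preceq$. By (L1) so are $\pi_AP^t$ and $\pi$, and (L2) finishes the proof.
\end{proof}

For $1\leq c\leq N$ let $\sigma_c=\min\{t:X_t\geq c\}$. With $B=[0,c-1]$, let $P_B$ be the restriction of $P$ to $B$ and let $\mu_c<1$ be its spectral radius. The sequence $\mu_c$ is nondecreasing. The matrix $P_B$ preserves the cone of nonnegative nonincreasing functions on $B$, as one sees by extending them by zero. Hence $\Prob_y(\sigma_c>t)$ and $\E_y\sigma_c$ are nonincreasing in $y$. By the Perron--Frobenius theorem, $P_B$ and $P^*_B$ have eigenfunctions $f$ and $f^*$ in this cone with eigenvalue $\mu_c$.

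\begin{lemma}\label{lem:killed}
We have $1-\mu_c\geq\pi[c,N]\,(1-\lambda)$ and $\Prob_\pi(\sigma_c>s)\leq\mu_c^s$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_c$ and extend $f$ by zero. Then $Pf=\mu f+g$, where $g$ vanishes on $B$ and is nonnegative and nonincreasing on $B^c$. Stationarity gives $\pi(g)=(1-\mu)\pi(f)$.

Let $a=\pi_B(\varphi)>0$ and $\theta=\pi(B)/\pi(B^c)$, so that $\pi_{B^c}(\varphi)=-a\theta$. The association inequality, on $B$ and on $B^c$, gives
\begin{align*}
\pi(\varphi f)&\geq a\,\pi(f)>0,&\pi(\varphi g)&\geq-a\theta\,\pi(g).
\end{align*}
By \eqref{eq:phi} we have $\pi(\varphi\,Pf)=\lambda\,\pi(\varphi f)$, and thus
\[
(\lambda-\mu)\,\pi(\varphi f)=\pi(\varphi g)\geq-\theta(1-\mu)\,a\,\pi(f)\geq-\theta(1-\mu)\,\pi(\varphi f).
\]
Hence $1-\lambda\leq(1+\theta)(1-\mu)$, which is the first claim.

For the second claim, the association inequality gives
\[
\mu^s\pi_B(f^*)=\pi_B(f^*\,P_B^s1)\geq\pi_B(f^*)\,\pi_B(P_B^s1),
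\]
and $\Prob_\pi(\sigma_c>s)=\pi(B)\,\pi_B(P_B^s1)$.
\end{proof}

\subsection{Concentration}
The next lemma is the heart of the proof. It holds for every level, not only for the median.

\begin{lemma}\label{lem:variance}
Let $1\leq b\leq N$ and $\rho=1/(1-\mu_b)$. Then $\Var_x\sigma_b\leq4\rho\,\E_x\sigma_b$ for every $x$.
\end{lemma}

\begin{proof}
For $0<\delta<1$ let $K_\delta$ be the stochastic matrix whose row $x$ is proportional to $(\delta^{(x-y)^2})_y$. Then $PK_\delta$ is stochastic, $\TP$ and has positive entries, and it tends to $P$ as $\delta\to0$. Both sides of the inequality are continuous at $P$. So we may assume that $P$ has positive entries.

Let $\psi(y)=\E_y\sigma_b$, a nonincreasing function that vanishes for $y\geq b$. Fix $c\leq b$ and put $B=[0,c-1]$. For $x\in B$ let $\alpha^x_t=P_B^t(x,\cdot)$, and let $\nu$ be the probability vector with $\nu P_B=\mu_c\nu$. The point mass at $c-1$ is largest for $\preceq$ among the vectors on $B$. So (L1) yields, for all $t$,
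\begin{equation}\label{eq:three}
\nu\preceq\alpha_t^{c-1},\qquad\alpha^x_t\preceq\alpha^{c-1}_t,\qquad\alpha^{c-1}_{t+1}\preceq\alpha^{c-1}_t .
\end{equation}

\emph{Step 1: the time to leave $B$ from its top state.} The first relation in \eqref{eq:three} and (L2) give
\[
\E_{c-1}(\sigma_c-t)_+=\sum_{y\in B}\alpha_t^{c-1}(y)\,\E_y\sigma_c\leq\Prob_{c-1}(\sigma_c>t)\,\E_\nu\sigma_c .
\]
Here $\E_\nu\sigma_c=1/(1-\mu_c)\leq\rho$. Taking $t=0$, and then summing over $t\geq0$, we find
\begin{equation}\label{eq:step1}
\E_{c-1}\sigma_c\leq\rho,\qquad\E_{c-1}\sigma_c^2\leq2\rho\,\E_{c-1}\sigma_c .
\end{equation}

\emph{Step 2: the overshoot.} We claim that
\begin{equation}\label{eq:step2}
\E_x\psi(X_{\sigma_c})\geq\psi(c-1)-\rho,\qquad x\in B .
\end{equation}
Let $e^x(n)=\E_x[\psi(X_{\sigma_c})\mid\sigma_c=n]$ for $n\geq1$. Given $\sigma_c=n$, the law of $X_{\sigma_c}$ is proportional to the product of $\alpha^x_{n-1}$ with the $\TP$ block of $P$ that has rows $B$ and columns $B^c$. By (L1), (L2) and the last two relations in \eqref{eq:three}, we have $e^x(n)\geq e^{c-1}(n)$, and $e^{c-1}(n)$ is nondecreasing in $n$. Moreover, $\sigma_c$ is stochastically larger from $x$ than from $c-1$. Therefore
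\[
\E_x\psi(X_{\sigma_c})\geq\E_x\,e^{c-1}(\sigma_c)\geq\E_{c-1}\,e^{c-1}(\sigma_c)=\E_{c-1}\psi(X_{\sigma_c}).
\]
By the strong Markov property the last term equals $\psi(c-1)-\E_{c-1}\sigma_c$. Now \eqref{eq:step1} gives \eqref{eq:step2}.

\emph{Step 3: records.} Let $x<b$, as otherwise there is nothing to prove. Let $x=Y_0<Y_1<\cdots$ be the successive records of the chain, up to the first one that is at least $b$. Let $V_i$ be the time elapsed between the records $Y_{i-1}$ and $Y_i$, and let $U_i=\psi(Y_{i-1})-\psi(Y_i)\geq0$. After the last record put $V_i=U_i=0$. Then
\[
\sigma_b-\psi(x)=\sum_{i=1}^N(V_i-U_i).
\]
By the strong Markov property the terms are martingale differences. Since $V_iU_i\geq0$,
\begin{equation}\label{eq:split}
\Var_x\sigma_b\leq\sum_i\E_xV_i^2+\sum_i\E_xU_i^2 .
\end{equation}
Using \eqref{eq:step1} with $c=Y_{i-1}+1$, the first sum is at most $2\rho\sum_i\E_xV_i=2\rho\,\psi(x)$.

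For the second sum, take $0<u\leq\psi(x)$ and set $c(u)=\min\{y:\psi(y)<u\}$. Then $x<c(u)\leq b$ and $\psi(c(u)-1)\geq u$. The real intervals $\psi(Y_i)<u\leq\psi(Y_{i-1})$ partition the range of $u$. On the $i$-th of them $Y_{i-1}<c(u)\leq Y_i$, so that $X_{\sigma_{c(u)}}=Y_i$. Consequently
\[
\frac12\sum_iU_i^2=\int_0^{\psi(x)}\big(u-\psi(X_{\sigma_{c(u)}})\big)\,\mathrm du .
\]
By \eqref{eq:step2} the integrand has expectation at most $\rho$. So the second sum in \eqref{eq:split} is also at most $2\rho\,\psi(x)$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{th:main}]
By reflection we may assume $x\leq m$. If $x=m$ then $\tau=0$, and \eqref{eq:lower} and \eqref{eq:var} are trivial. If $x<m$ then $\tau=\sigma_m$, and Lemma \ref{lem:killed} gives $1-\mu_m\geq1/(2\trel)$. So \eqref{eq:var} follows from Lemma \ref{lem:variance}. Since $y\mapsto\Prob_y(\sigma_m>s)$ takes values between $0$ and $1$,
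\[
\Prob_x(\tau>t+s)\leq\sum_yP^t(x,y)\,\Prob_y(\sigma_m>s)\leq d_x(t)+\Prob_\pi(\sigma_m>s)\leq d_x(t)+\mu_m^s .
\]
This proves \eqref{eq:lower}.

For \eqref{eq:upper}, let $\pi_-=\pi_{[0,m]}$ and $\pi_+=\pi_{[m,N]}$. By Lemma \ref{lem:segment}, $\|\pi_\pm P^u-\pi\|\leq2\lambda^s$ for all $u\geq s$. If $y\geq m$ then $\pi_-\preceq\delta_y$, where $\delta_y$ is the point mass at $y$. Hence $\Prob_y(X_u\leq l)\leq\pi[0,l]+2\lambda^s$ for $u\geq s$. The strong Markov property at $\tau$ gives
\[
\Prob_x(X_{t+s}\leq l)\leq\Prob_x(\tau>t)+\pi[0,l]+2\lambda^s\leq\Prob_x(\tau>t)+\pi_+P^{t+s}[0,l]+4\lambda^s .
\]
Since $\delta_x\preceq\pi_+$, (L1) and (L2) turn this into $\|\delta_xP^{t+s}-\pi_+P^{t+s}\|\leq\Prob_x(\tau>t)+4\lambda^s$. The triangle inequality and $\lambda^s\leq e^{-s/\trel}$ give \eqref{eq:upper}.

Finally, let $w=4\sqrt{\trel h(x)/\eps}$. If $x\neq m$, then \eqref{eq:var} and Chebyshev's inequality give $\Prob_x(|\tau-h(x)|\geq w)\leq\eps/2$. Take $t=\lceil h(x)+w\rceil$ and $s=\lceil\trel\log(12/\eps)\rceil$ in \eqref{eq:upper}. We get $d_x(t+s)\leq\eps$, also when $x=m$. Take $s=\lceil2\trel\log(4/\eps)\rceil$ in \eqref{eq:lower}. We get $d_x(t)\geq1-3\eps/4$ whenever $0\leq t\leq h(x)-w-s$. These two bounds imply \eqref{eq:window}.
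\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cutoff}]
By \eqref{eq:window}, $t_x(1/4)/\trel\to\infty$ forces $h(x)/\trel\to\infty$. Then $W=o(h(x))$, which proves (2).

By monotonicity, $\max_xh(x)=\max\{h(0),h(N)\}$. Since $W$ increases with $h(x)$, the bounds \eqref{eq:window} hold for $\tmix(\cdot)$ with this maximum in the place of $h(x)$. This gives the sufficiency and the expansion in (1).

Necessity is standard. If $x$ maximizes $|r|$, then $\lambda^t|r(x)|=|P^tr(x)-\pi(r)|\leq2d_x(t)|r(x)|$. Hence $\tmix(\eps)\geq(\trel-1)\log\frac1{2\eps}$. Cutoff therefore implies $\limsup(\trel-1)/\tmix\leq1/\log\frac1{2\eps}$ for every small $\eps$.
\end{proof}

\begin{rem}[Scope]
A tridiagonal stochastic matrix with diagonal entries at least $\frac12$ is $\TP$. So Theorem \ref{th:cutoff} contains the theorem of \cite{DLP} for lazy chains, with a window of the same order. When they are irreducible, it also covers:
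\begin{itemize}
\item all products of stochastic bidiagonal matrices;
\item walks with log-concave increments, held at the ends of an interval;
\item Wright--Fisher chains whose sampling probability is a nondecreasing function of the state;
\item the data chain of the two-step Gibbs sampler for a one-parameter exponential family on a finite set, with an arbitrary prior (cf. \cite{DKS} for conjugate priors).
\end{itemize}
\end{rem}

\begin{rem}[Monotonicity is not enough]
The hypothesis cannot be weakened to stochastic monotonicity, even for reversible chains. Following Pak, let $P$ be a lazy walk on $[0,N]$ with a fixed bias, let $\Pi$ have all its rows equal to $\pi$, and put $\tilde P=(1-\delta)P+\delta\Pi$ with $\delta=N^{-1/2}$. This chain is reversible and stochastically monotone, and its relaxation time is bounded. Since $\tilde P^t-\Pi=(1-\delta)^t(P^t-\Pi)$, its worst distance at time $\lfloor c\sqrt N\rfloor$ tends to $e^{-c}$. The product condition holds and there is no cutoff.
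\end{rem}

\section{Cutoff in separation}

The chains $P$ and $P^*$ have the same $\pi$, $m$ and $\trel$, and Theorem \ref{th:main} applies to both. The separation time turns out to be the sum of a crossing time for each of them.

\begin{teo}[Separation]\label{th:sep}
Let $H=h(0)+h^*(N)$. For $0<\eps<1$ there is a constant $C_\eps$, depending only on $\eps$, such that
\begin{equation}\label{eq:sepwindow}
|\tsep(\eps)-H|\leq C_\eps\big(\sqrt{\trel H}+\trel\big).
\end{equation}
A sequence of irreducible stochastic $\TP$ matrices with $\tsep\to\infty$ has cutoff in separation if and only if $\tsep/\trel\to\infty$.
\end{teo}

\begin{proof}
By (L1), $f=P^t(0,\cdot)/\pi$ is nonincreasing and $g=(P^*)^u(N,\cdot)/\pi$ is nondecreasing. The first fact, at time $t+u$, gives
\[
1-\sep_0(t+u)=\frac{P^{t+u}(0,N)}{\pi(N)}=\pi(fg).
\]
We have $fg\geq(f\wedge1)+(g\wedge1)-1$, with $\pi(f\wedge1)=1-d_0(t)$ and $\pi(g\wedge1)=1-d_N^*(u)$. Thus
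\begin{equation}\label{eq:sepupper}
\sep_0(t+u)\leq d_0(t)+d^*_N(u),
\end{equation}
and $\tsep(\eps)\leq t_0(\eps/2)+t_N^*(\eps/2)$.

For the opposite bound, $f\geq f(m)$ on $[0,m]$ implies $f(m)\wedge1\leq2(1-d_0(t))$. Likewise $g(m)\wedge1\leq2(1-d^*_N(u))$. Splitting the sum at $m$ gives $\pi(fg)\leq g(m)+f(m)$. Let $0<\eps<1$, $a=t_0(1-\eps/4)$ and $b=t^*_N(1-\eps/4)$. If $a,b\geq1$, take $t=a-1$ and $u=b-1$. Then $f(m),g(m)<\eps/2$, so $\sep_0(a+b-2)>1-\eps$. If $b=0<a$, take $t=a-1$ and $u=0$, and use $\pi(fg)=f(N)\leq f(m)$. The case $a=0<b$ is symmetric. In every case $\tsep(1-\eps)\geq a+b-1$. Now \eqref{eq:window}, for $P$ and $P^*$, gives \eqref{eq:sepwindow} and the sufficiency.

For necessity, write $P^t(0,\cdot)=(1-\sep_0(t))\,\pi+\sep_0(t)\,\gamma$, where $\gamma$ is a probability vector. Apply both sides to $r$. Since $r\leq r(0)$ and $r(0)>0$, we obtain $\sep_0(t)\geq\lambda^t$. We conclude as in the proof of Theorem \ref{th:cutoff}.
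\end{proof}

\section{Totally nonnegative chains}

When all minors are nonnegative, the laws above can be written down. The following result is close to known ones, and we prove it in the form needed for the Hahn chain. The birth and death and skip-free cases are in \cite{DSC,Fill}. The total positivity of passage times is studied in \cite{Karlin}, and the pencil argument is of the kind used in \cite{DL}.

We use these standard facts, cf. \cite{Ando}. A totally nonnegative matrix has nonnegative eigenvalues and is a limit of nonsingular totally nonnegative matrices. If such a matrix $A$ is nonsingular and $J=\operatorname{diag}(1,-1,1,\dots)$, then $JA^{-1}J$ is totally nonnegative. We write $G(\mu)$ for a geometric variable with $\Prob(G(\mu)=k)=(1-\mu)\mu^k$, $k\in\N_0$.

\begin{pro}[Exact laws]\label{pro:exact}
Let $P$ be irreducible, stochastic and totally nonnegative, with eigenvalues $1,\lambda_1,\dots,\lambda_N$. Then $\sep_0(t)=\Prob(S>t)$, where
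\[
S=G(\lambda_1)+\dots+G(\lambda_N)+K .
\]
The summands are independent, and $K-1$ is a sum of $N-1$ independent, possibly degenerate, Bernoulli variables. Starting from $0$, the time $\sigma_c$ has a law of the same form, with $c$ in the place of $N$ and the eigenvalues of $P_{[0,c-1]}$ in the place of the $\lambda_i$.
\end{pro}

\begin{proof}
Let $Q$ be totally nonnegative with indices $0,\dots,n$. Let $A$ be its block with rows $[0,n-1]$ and columns $[1,n]$, and let $Z$ be the same block of the identity, which is the lower shift matrix. By Cramer's rule,
\[
\sum_{t\geq0}z^tQ^t(0,n)=\frac{\det(zA-Z)}{\det(I-zQ)} .
\]
If $A$ is nonsingular, then $JZJ=-Z$ gives $\det(zA-Z)=\det A\,\det\big(zI+JA^{-1}JZ\big)$. The matrix $JA^{-1}JZ$ is totally nonnegative and singular. So the numerator is $z$ times a real-rooted polynomial of degree at most $n-1$ with nonnegative coefficients. By approximation the same holds for singular $A$, unless the numerator vanishes identically. In the two cases below irreducibility excludes this.

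Take $Q=P$ and multiply by $(1-z)/\pi(N)$. The left side becomes the generating function of the law with distribution function $P^t(0,N)/\pi(N)=1-\sep_0(t)$. The right side is then the generating function of $S$.

For $\sigma_c$, form $Q$ from the rows $[0,c-1]$ of $P$ by adding up the columns $c,\dots,N$, and append a zero row. This matrix is totally nonnegative, $Q^t(0,c)=\Prob_0(\sigma_c=t)$, and $\det(I-zQ)=\det(I-zP_{[0,c-1]})$.
\end{proof}

Apply the proposition to the reflections of $P$ and $P^*$. Their blocks on $[m+1,N]$ have the same eigenvalues, and the variables $K$ lie between $1$ and $N$. So the laws of $\tau$ from $N$ under $P$ and under $P^*$ can be coupled to differ by at most $N$. In particular,
\begin{equation}\label{eq:reversal}
\Prob^*_N(\tau>t+N)\leq\Prob_N(\tau>t),\qquad|h(N)-h^*(N)|\leq N .
\end{equation}

\section{The multiple Hahn chain}\label{sec:Hahn}

Consider on $[0,N]$, $N\geq2$, the Hahn weights \cite{ACV,Hahn}
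\[
\omega_a(x)=\frac{(\alpha_a+1)_x}{x!}\,\frac{(\beta+1)_{N-x}}{(N-x)!},\qquad a\in\{1,2\},
\]
with parameters in the region
\begin{equation}\label{eq:region}
-1<\alpha_1<\alpha_2<\alpha_1+1,\qquad\beta>-1 .
\end{equation}
Put $w_0=\omega_1$, $w_1=\omega_2$ and $w_{j+2}=xw_j$. For $n\leq N$, the polynomial $B_n$ is orthogonal to $w_0,\dots,w_{n-1}$, and $B_{N+1}=x(x-1)\cdots(x-N)$. The matrix $T=T^{[N]}$ therefore has the eigenvalues $0,1,\dots,N$. The \emph{multiple Hahn chain} is the chain \eqref{eq:Doob} with $M=\xi=N$. It moves up by at most one step and down by at most two, and it is not reversible.

Let $\mathcal C_N$ be the coupon collector time for $N$ coupons, that is, $N$ plus a sum of independent variables $G(k/N)$, $k\in[0,N-1]$. It has mean $N\log N+O(N)$ and variance at most $2N^2$.

\begin{teo}[Cutoff for the multiple Hahn chain]\label{th:Hahn}
Assume \eqref{eq:region}.
\begin{enumerate}
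\item We have $\trel=N$, $\sep_0(t)=\Prob(\mathcal C_N>t)$ and $\sep_N(t)\leq\Prob(\mathcal C_N>t)$.
\item However the parameters depend on $N$, there is cutoff in total variation, and
\[
\big(\tfrac12+o(1)\big)N\log N\leq\tmix\leq(1+o(1))N\log N .
\]
\item For fixed parameters and each $\eps\in(0,1)$,
\[
\tmix(\eps)=N\log N+O(N),\qquad t_0(\eps)=O(N).
\]
\end{enumerate}
\end{teo}

\subsection{Total nonnegativity}
Bidiagonal factorizations of the Hahn recurrence matrix, and their positivity, are studied in \cite{Bidiagonal}. We need the full singular matrix $T^{[N]}$, so we include a short proof.

\begin{lemma}
In the region \eqref{eq:region}, $T$ is irreducible and totally nonnegative, and $T_{n+2,n}>0$.
\end{lemma}

\begin{proof}
For $0<\gamma<1$ and $y>0$, the beta integral gives $\Gamma(y)/\Gamma(y+\gamma)=\sum_{k\geq0}c_k/(y+k)$ with $c_k=(1-\gamma)_k/(k!\,\Gamma(\gamma))>0$. Hence, for $j\in\{0,1\}$, the ratio $v=w_{j+1}/w_j$ has the form
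\[
v(x)=(x+s)\sum_{k\geq0}\frac{c_k'}{x+y_k},\qquad c'_k>0,\quad0\leq s<y_0<y_1<\cdots .
\]
Here $(s,y_k)=(\alpha_1+1,\alpha_2+1+k)$ for $j=0$, and $(s,y_k)=(0,\alpha_1+1+k)$ for $j=1$.

Consider the determinant of the first $n$ of the functions $1,v,x,xv,\dots$ at points $0\leq x_1<\dots<x_n$. There are $a=\lceil n/2\rceil$ monomials and $b=\lfloor n/2\rfloor$ other functions. Modulo the monomials, $x^i(x+s)/(x+y)$ equals $(-1)^{i+1}(y-s)y^i/(x+y)$. Moving $x^iv$ behind the monomials takes $a-i-1$ transpositions. Write $\Delta$ for the Vandermonde product. The Cauchy--Vandermonde determinant of the functions $1,\dots,x^{a-1}$ and $(-1)^a/(x+y_{k_e})$, $1\leq e\leq b$, is $\Delta(x)\Delta(y_{k_1},\dots,y_{k_b})/\prod_{d,e}(x_d+y_{k_e})$. So, by the Cauchy--Binet formula for the partial sums of $v$ and a passage to the limit, our determinant equals
\[
\Delta(x)\sum_{k_1<\dots<k_b}\Delta(y_{k_1},\dots,y_{k_b})^2\prod_{e=1}^b\frac{c'_{k_e}(y_{k_e}-s)}{\prod_d(x_d+y_{k_e})}>0 .
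\]

Let $D_n^j=\det\big[\sum_xx^kw_{j+i}(x)\big]_{k,i=0}^{n-1}$, with $D^j_0=1$. The Cauchy--Binet formula now gives $D^0_n,D^1_n>0$ for $n\leq N+1$, $D^2_n>0$ for $n\leq N$, and $D^2_{N+1}=0$. For $j\leq2$ and $n\leq N$, let $B_n^j$ be the monic polynomial of degree $n$ orthogonal to $w_j,\dots,w_{j+n-1}$. Its pairing with $w_{j+n}$ is $\kappa^j_n=D^j_{n+1}/D^j_n$. Comparing orthogonality conditions, we find
\begin{align*}
B^j_n&=B^{j+1}_n+\frac{\kappa_n^j}{\kappa_{n-1}^{j+1}}B^{j+1}_{n-1}\quad(j\in\{0,1\},\ n\geq1),&
xB_n^2&=B_{n+1}+\frac{\kappa_n^2}{\kappa_n^0}B_n .
\end{align*}
Since $B^0_n=B_n$, this says that $T=L_1L_2U$, with $L_1,L_2$ lower bidiagonal and $U$ upper bidiagonal. All entries on their two diagonals are positive, except $U_{NN}=0$. The claims follow.
\end{proof}

\subsection{Mixing}

\begin{proof}[Proof of Theorem \ref{th:Hahn}]
(1) The eigenvalues of $P$ are $k/N$, $k\in[0,N]$, so $\trel=N$. Apply Proposition \ref{pro:exact}. Since $P^t(0,N)=0$ for $t<N$, we have $K=N$, and $S$ has the law of $\mathcal C_N$. The reflected chain has the same geometric summands and $K\leq N$. This gives the bound for $\sep_N$.

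(2) By (L2), the distance between any two rows of $P^t$ is at most the distance between the rows $0$ and $N$. Averaging over $\pi$, we get
\begin{equation}\label{eq:Hahnupper}
d_x(t)\leq d_0(t)+d_N(t)\leq2\,\Prob(\mathcal C_N>t).
\end{equation}
Hence $\tmix(\eps)\leq N\log N+O(N)$. By (1) and \eqref{eq:sepwindow}, $h(0)+h^*(N)=(1+o(1))N\log N$. By \eqref{eq:reversal}, $\max\{h(0),h(N)\}\geq(\frac12+o(1))N\log N$. As $\trel=N$, the bounds \eqref{eq:window} give the lower estimate for $\tmix$, and Theorem \ref{th:cutoff} gives cutoff.

(3) On the lattice, $x^t=\sum_n(T^t)_{0n}B_n(x)$. Summing against $\omega_1$ gives the Karlin--McGregor formula
\[
P^t(0,0)=\frac{\sum_x(x/N)^t\omega_1(x)}{\sum_x\omega_1(x)},\qquad\text{and so}\qquad
\frac{P^t(0,0)}{\pi(0)}=\sum_{x=0}^N\Big(\frac xN\Big)^t\frac{\omega_1(x)}{\omega_1(N)} .
\]
The sequence $x(\alpha_1+1)_x/x!$ is increasing. Put $x=N-k$. For $t\geq2$ we obtain
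\[
\frac{P^t(0,0)}{\pi(0)}\leq\sum_{k\geq0}\frac{(\beta+1)_k}{k!}e^{-k(t-1)/N}=\big(1-e^{-(t-1)/N}\big)^{-\beta-1}.
\]
The density $P^t(0,\cdot)/\pi$ is largest at $0$, so $d_0(t)\leq P^t(0,0)/\pi(0)-1$. Thus $t_0(\eps)=O(N)$.

Now use, in this order, \eqref{eq:sepupper}, \eqref{eq:upper} for $P^*$, \eqref{eq:reversal} and \eqref{eq:lower}:
\begin{align*}
\Prob(\mathcal C_N>u+t+2s+N)&\leq d_0(u)+d_N^*(t+2s+N)\\
&\leq d_0(u)+\Prob_N(\tau>t+s)+6e^{-s/N}\\
&\leq d_0(u)+d_N(t)+7e^{-s/(2N)} .
\end{align*}
Choosing $u$ and $s$ as large fixed multiples of $N$, we get $t_N(\eps)\geq N\log N-O(N)$. Together with \eqref{eq:Hahnupper} this proves (3).
\end{proof}

\subsection{The polynomials of type I}
Let $Q^{(2)}_{(n_1,n_2)}$ be the second Hahn polynomial of type I, which is expressed in \cite{Hahn} as a Kampé de Fériet series. It describes how the truncated chains mix from their top state.

\begin{pro}[Type I polynomials as generating functions]
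Assume \eqref{eq:region} and $1\leq M\leq N-1$. Let $\xi$ be the largest zero of $B_{M+1}$, and let $n_1+n_2=M+2$ with $n_1-n_2\in\{0,1\}$. For the chain \eqref{eq:Doob} on $[0,M]$ we have $\sep_M(t)=\Prob(S>t)$, where
\[
\E z^S=C\,\frac{1-z}{z}\;\frac{Q^{(2)}_{(n_1,n_2)}(\xi/z)}{B_{M+1}(\xi/z)}
\]
and $C$ normalizes the value at $z=1$ to $1$. Each zero $y$ of $Q^{(2)}_{(n_1,n_2)}$ is real and nonpositive, and contributes to $S$ a Bernoulli summand with mean $|y|/(\xi+|y|)$.
\end{pro}

\begin{proof}
Let $a_n(x)$ be the polynomial that multiplies $\omega_2$ in the step-line linear form dual to $B_n$. Then $a_0=0$, $a_1$ is a nonzero constant, and $a_{M+1}=Q^{(2)}_{(n_1,n_2)}$. The type I recursion reads $xa_n=\sum_kT_{kn}a_k$ for $n\leq N-2$, cf. \cite{Hahn}.

Let $R(x)$ be the block of $T-xI$ with rows $[1,M]$ and columns $[0,M-1]$. The recursion says that
\[
(a_1,\dots,a_M)\,R(x)=(0,\dots,0,-T_{M+1,M-1}\,a_{M+1}).
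\]
Deleting the first row and the last column of $R(x)$ leaves a triangular matrix with diagonal entries $T_{n+2,n}>0$. By Cramer's rule, $\det R(x)$ is a nonzero constant multiple of $a_{M+1}(x)$. So the $(M,0)$ entry of $(xI-T^{[M]})^{-1}$ is proportional to $a_{M+1}(x)/B_{M+1}(x)$. At $x=\xi/z$ this entry is proportional to $z\sum_tz^tP^t(M,0)$. The claims now follow from Proposition \ref{pro:exact}, applied to the reflected chain.
\end{proof}

\section{Conclusions and Outlook}

The cutoff theory of birth and death chains needs neither tridiagonality nor reversibility. Nonnegativity of the $2\times2$ minors suffices, and mixing is then the crossing of the median, with universal error bounds. This decides cutoff, in terms of $\tmix/\trel$, for all finite chains that arise from multiple orthogonal polynomials through a positive bidiagonal factorization. For the Hahn chain with two weights it gives the mixing time explicitly.

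Three questions remain open here. We have treated only finite state spaces, although the universal constants suggest a version for totally positive kernels on an interval. For Hahn parameters outside \eqref{eq:region}, or for three or more weights, our theorems apply whenever the recurrence matrix is irreducible and $\TP$, but we have not determined when this happens. Finally, the record decomposition in Lemma \ref{lem:variance} uses the total order of the states, and we have no substitute for it on partially ordered sets, such as the configurations of non-intersecting walks.

\end{document}
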